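# Dynamics of open quantum systems initially correlated with environment: How far from the Kraus representation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the dynamics of an $N$-level system with arbitrary initial correlations can be written in the Kraus form, when the environment is infinite dimensional or has one spare qubit. The smallest remainder that suffices for all joint unitaries lies between $\beta$ and $16\sqrt{\beta\log_2N}$, where $\beta$ is the largest possible backflow of distinguishability. For $N\ge6$ the upper bound is optimal up to a universal factor whenever it is nontrivial.

## I. Introduction

Much of quantum optics and quantum information theory rests on a simple description of noise. An open system $A$ evolves together with its environment $B$ under a unitary operator $U$. If the initial state is $\rho_A\otimes\rho_B$ with $\rho_B$ fixed, then the final state of $A$ has the Kraus representation [1]

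$$\rho_A'=\sum_\mu M_\mu\rho_AM_\mu^\dagger,\qquad \sum_\mu M_\mu^\dagger M_\mu=\mathbb 1. \tag{1.1}$$

We call maps of this form channels. Štelmachovič and Bužek [2] showed that a correlated initial state $\rho$ leads instead to

$$\rho_A'=\sum_\mu M_\mu\rho_AM_\mu^\dagger+\xi , \tag{1.2}$$

with the same $M_\mu$ and with $\xi={\rm Tr}_B[U(\rho-\rho_A\otimes\rho_B)U^\dagger]$.

This $\xi$ does not measure the failure of the Kraus representation. Take the states $p|00\rangle\langle00|+(1-p)|11\rangle\langle11|$ and a NOT gate on $A$ controlled by $B$. Then $\|\xi\|_1=4p(1-p)$, although the evolution is just the channel that resets $A$ to $|0\rangle$. So how small can the remainder be made by a better choice of the operators $M_\mu$? And which observable quantity controls it?

Several related questions have been answered. The loss of complete positivity was pointed out in Ref. [3], the evolutions with $\xi=0$ were studied in Ref. [4], and a general framework was given in Ref. [5]. Exact descriptions have been obtained by using several channels [6] or by giving up positivity [7,8]. In Refs. [9,10] the families of initial states with Kraus dynamics were characterized, and in Ref. [11] the characterization was made approximate. These three works admit evolutions whose final "system" is the whole of $A+B$, and the criterion of Refs. [9,11] is the mutual information with an additional reference system.

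The closest technical result is due to Jenčová [12]. She proved that a channel which almost preserves the weighted trace distances of *two* states can be almost reversed on them. Her error bound contains the Hilbert projective distance of the pair, which may be infinite. For recent extensions of the exact case see Ref. [13].

In the present paper we treat arbitrary families of initial states, keep the open system fixed, and use no reference system. Let $\kappa$ be the smallest remainder that can be achieved for every $U$. Let $\beta$ be the largest increase of a weighted trace distance that can be observed on $A$. Under a mild condition on the environment we show in Sec. II that

$$\beta\le\kappa\le16\sqrt{\beta\log N}. \tag{1.3}$$

In Sec. III we show that neither the square root nor the logarithm can be improved. In Sec. IV we obtain a homogeneous master equation whose error does not grow with time.

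## II. The role of information backflow

Let $N\ge2$ and $M$ be the dimensions of $A$ and $B$, with $N$ finite. Let $\mathcal S$ be any nonempty set of initial states of $A+B$. It may, for instance, be the range of a nonlinear preparation map of Ref. [2]. We assume only that the environment has some room:

> Either $\mathcal H_B$ is separable and infinite dimensional, or all states of $\mathcal S$ are supported on $\mathcal H_A\otimes\mathcal H_0$ for a subspace $\mathcal H_0\subset\mathcal H_B$ of dimension at most $M/2$.

One environmental qubit in a fixed pure state is enough.

We write $X_A={\rm Tr}_BX$ and $X_A'={\rm Tr}_B(UXU^\dagger)$. The symbol $\log$ denotes the binary logarithm. Let $\mathcal X$ be the set of finite sums $\sum_jc_j\rho_j$ with $\rho_j\in\mathcal S$, real $c_j$ and $\sum_j|c_j|\le1$.

**Definition II.1.** The *backflow*, the *Kraus remainder* and the *preparation error* of $\mathcal S$ are

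$$\beta=\sup_U\sup_{X\in\mathcal X}\big(\|X_A'\|_1-\|X_A\|_1\big), \tag{2.1}$$

$$\kappa=\sup_U\inf_\Phi\sup_{\rho\in\mathcal S}\|\rho_A'-\Phi(\rho_A)\|_1,\qquad 
\delta=\inf_{\mathcal R}\sup_{\rho\in\mathcal S}\|\rho-\mathcal R(\rho_A)\|_1 . \tag{2.2}$$

Here $\Phi$ runs over channels on $A$, and $\mathcal R$ runs over channels from $A$ to $A+B$.

The elements of $\mathcal X$ are the operators $p\rho-(1-p)\sigma$, where $\rho$ and $\sigma$ are mixtures of allowed states. The best probability of telling these two preparations apart on $A$ is $(1+\|X_A\|_1)/2$. Its increase is a standard signature of information flowing back from the environment [14].

Channels contract the trace norm, so $\beta\le\kappa$. The choice $\Phi={\rm Tr}_B[U\mathcal R(\cdot)U^\dagger]$ gives $\kappa\le\delta$. We now bound $\delta$ in terms of $\beta$.

*a. Elimination of the unitary.* We first show that

$$\beta=\sup_{X\in\mathcal X}\big(\|X\|_1-\|X_A\|_1\big). \tag{2.3}$$

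Clearly $\|X_A'\|_1\le\|X\|_1$. For the converse let $\Pi$ be a projector on $\mathcal H_A$ of rank $\lfloor N/2\rfloor$.

If $M$ is finite, then $X$ has rank at most $NM/2$. Of its positive and negative spectral subspaces, one has dimension at most $NM/4\le\lfloor N/2\rfloor M$, and the other at most $\lceil N/2\rceil M$. Some unitary therefore sends them into the ranges of $\Pi\otimes\mathbb 1$ and $(\mathbb 1-\Pi)\otimes\mathbb 1$, respectively. For this unitary $\|X_A'\|_1=\|X\|_1$. If $M=\infty$, we apply the same construction to finite-rank spectral truncations of $X$ and pass to the limit. This proves Eq. (2.3).

In paragraphs *b* to *e* we consider finitely many invertible states $\rho_1,\dots,\rho_K$ in finite dimension. We assume that

$$\|X\|_1-\|X_A\|_1\le b\sum_j|c_j|\qquad\text{for all }X=\sum_jc_j\rho_j,\quad c_j\in\mathbb R. \tag{2.4}$$

*b. Two known results.* Let $D(\tau\|\sigma)={\rm Tr}\,\tau(\ln\tau-\ln\sigma)$ and

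$$\Gamma(\tau,\sigma)=D(\tau\|\sigma)-D(\tau_A\|\sigma_A).$$

For positive definite $\tau$ and $\sigma$, Frenkel's formula [15] reads

$$D(\tau\|\sigma)={\rm Tr}(\tau-\sigma)+\int_{-\infty}^\infty\frac{{\rm Tr}\,[\sigma+u(\tau-\sigma)]_-}{u^2|1-u|}\,du, \tag{2.5}$$

where ${\rm Tr}\,Y_-=(\|Y\|_1-{\rm Tr}\,Y)/2$.

For an invertible state $\sigma$ define the channel

$$\mathcal R_\sigma(Y)=\int_{-\infty}^\infty\frac{\pi\,ds}{2(\cosh\pi s+1)}\;V_s(Y\otimes\mathbb 1)V_s^\dagger,\qquad V_s=\sigma^{\frac{1+is}2}\Big(\sigma_A^{-\frac{1+is}2}\otimes\mathbb 1\Big). \tag{2.6}$$

The weight is a probability density with second moment $1/3$. The universal recovery theorem [16] states that $\Gamma(\tau,\sigma)\ge-2\ln\big\|\sqrt\tau\sqrt{\mathcal R_\sigma(\tau_A)}\big\|_1$ for every state $\tau$. By the Fuchs–van de Graaf inequality,

$$\|\tau-\mathcal R_\sigma(\tau_A)\|_1\le2\sqrt{\Gamma(\tau,\sigma)}. \tag{2.7}$$

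The idea of combining Eqs. (2.5) and (2.7) is Jenčová's [12]. A direct application to $\rho_j$ and the average state is too costly here, because $\rho_j$ may be far from the average. We will instead reveal the label $j$ in small steps, in the spirit of stochastic localization [17].

Let $H(\sigma)=-{\rm Tr}\,\sigma\ln\sigma+{\rm Tr}\,\sigma_A\ln\sigma_A$ be the conditional entropy. For any ensemble $\{p_y,\sigma_y\}$ with average $\sigma$,

$$\sum_yp_y\Gamma(\sigma_y,\sigma)=H(\sigma)-\sum_yp_yH(\sigma_y). \tag{2.8}$$

*c. One noisy question.* Let the label $j$ have a distribution $w$, and put $\sigma=\sum_jw_j\rho_j$. Fix signs $f_j=\pm1$ and a number $0<a<1$. Suppose that we receive an answer $y=\pm1$ with probability $(1+ayf_j)/2$.

Put $X=\sum_jw_jf_j\rho_j$. The answer $y$ has probability $p_y={\rm Tr}(\sigma+ayX)/2$, and the conditional state is $\sigma_y=(\sigma+ayX)/(2p_y)$. Consider

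$$g(v)=\|\sigma+vX\|_1-\|\sigma_A+vX_A\|_1 .$$

For $|v|\le1$ the operator $\sigma+vX$ is positive, so $g(v)=0$. For $|v|>1$, Eq. (2.4) gives

$$g(v)+g(-v)\le b\,(|1+v|+|1-v|)=2b|v|.$$

The function $\Gamma$ is homogeneous of degree one in its first argument. Hence Eqs. (2.8) and (2.5) yield

$$\begin{aligned}H(\sigma)-\sum_yp_yH(\sigma_y)&=\frac12\sum_y\Gamma(\sigma+ayX,\sigma)=\frac14\int\frac{g(au)+g(-au)}{u^2|1-u|}\,du\\&\le\frac{ab}2\int_{|u|>1/a}\frac{du}{|u|\,|1-u|}=\frac{ab}2\ln\frac{1+a}{1-a}.\end{aligned} \tag{2.9}$$

From now on $a=3/5$, so that the last expression is at most $0.416\,b$. This bound depends neither on $w$ nor on the signs.

*d. Many questions.* Draw a label $J$ from $w$ and ask

$$m=\left\lceil\frac{\ln(16K)}{\ln(10/9)}\right\rceil$$

questions. Each uses a fresh, uniformly random sign vector $f^{(i)}\in\{\pm1\}^K$ and independent noise. Let $r$ be the record of all questions and answers. Let $w(r)$ be the posterior distribution of $J$, and put $\sigma_r=\sum_jw_j(r)\rho_j$.

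We apply Eq. (2.9) to the current posterior in each round. The entropies telescope, and Eq. (2.8) gives

$$\mathbb E\,\Gamma(\sigma_r,\sigma)=H(\sigma)-\mathbb E\,H(\sigma_r)\le0.416\,mb\le3b\log(16K). \tag{2.10}$$

The record almost determines the label. Let $\hat J$ maximize the likelihood $\ell_j=\prod_i(1+ay_if_j^{(i)})$. Given $J=j$, for each $k\ne j$ we have the usual Bhattacharyya bound

$$\Pr(\ell_k\ge\ell_j)\le\mathbb E\sqrt{\ell_k/\ell_j}=\Big(\frac{1+\sqrt{1-a^2}}2\Big)^m=\Big(\frac9{10}\Big)^m .$$

Thus $\Pr(\hat J\ne j\,|\,J=j)\le1/16$ for every $j$.

Put $\Delta_j=\rho_j-\mathcal R_\sigma(\rho_{j,A})$. By linearity and the triangle inequality,

$$\|\sigma_r-\mathcal R_\sigma(\sigma_{r,A})\|_1\ge w_{\hat J}(r)\|\Delta_{\hat J}\|_1-\sum_{j\ne\hat J}w_j(r)\|\Delta_j\|_1 .$$

The expectation of the right side is

$$\sum_jw_j\|\Delta_j\|_1\big[1-2\Pr(\hat J\ne j\,|\,J=j)\big]\ge\frac78\sum_jw_j\|\Delta_j\|_1 .$$

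By Eqs. (2.7) and (2.10), the expectation of the left side is at most $2\sqrt{3b\log(16K)}$. Since $16\sqrt3/7<4$, we obtain

$$\sum_jw_j\|\rho_j-\mathcal R_\sigma(\rho_{j,A})\|_1\le4\sqrt{b\log(16K)} . \tag{2.11}$$

*e. Removal of the number of states.* Let $q$ be any distribution on the labels, and now put $\sigma=\sum_jq_j\rho_j$ and $e_j=\|\rho_j-\mathcal R_\sigma(\rho_{j,A})\|_1$. We maximize $\sum_jw_je_j$ over the polytope

$$\Big\{w\ge0:\ \sum_jw_j\rho_{j,A}=\sigma_A\Big\}.$$

This polytope contains $q$, consists of probability vectors, and is defined by $N^2$ real equations. A maximizing vertex $w$ therefore has at most $N^2$ nonzero entries. The state $\tilde\sigma=\sum_jw_j\rho_j$ has the marginal $\sigma_A$, so Eq. (2.4) gives $\|\sigma-\tilde\sigma\|_1\le2b$.

We need to compare $\mathcal R_\sigma$ with $\mathcal R_{\tilde\sigma}$. Let $V_s$ and $\tilde V_s$ be their operators in Eq. (2.6). Both $L_j=V_s(\rho_{j,A}^{1/2}\otimes\mathbb 1)$ and its analog $\tilde L_j$ have unit Hilbert–Schmidt norm. Hence

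$$\|L_jL_j^\dagger-\tilde L_j\tilde L_j^\dagger\|_1\le2\|L_j-\tilde L_j\|_2 .$$

Because the two marginals coincide,

$$\sum_jw_j\|L_j-\tilde L_j\|_2^2=\big\|\sigma^{\frac{1+is}2}-\tilde\sigma^{\frac{1+is}2}\big\|_2^2\le(1+s^2)\big\|\sqrt\sigma-\sqrt{\tilde\sigma}\big\|_2^2\le2b(1+s^2).$$

The first inequality follows from $|x^{1+is}-y^{1+is}|\le\sqrt{1+s^2}\,|x-y|$ for $x,y>0$, on taking matrix elements between the two eigenbases. The second uses the Powers–Størmer inequality $\|\sqrt\sigma-\sqrt{\tilde\sigma}\|_2^2\le\|\sigma-\tilde\sigma\|_1$ [18]. Integrating over $s$ and using the Cauchy–Schwarz inequality, we find

$$\sum_jw_j\|\mathcal R_\sigma(\rho_{j,A})-\mathcal R_{\tilde\sigma}(\rho_{j,A})\|_1\le2\sqrt{8b/3}.$$

Now apply Eq. (2.11) to the at most $N^2$ states in the support of $w$. The result is

$$\sum_jq_je_j\le\sum_jw_je_j\le4\sqrt{b\log(16N^2)}+2\sqrt{8b/3}\le13.1\sqrt{b\log N}. \tag{2.12}$$

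The average error $\sum_jq_j\|\rho_j-\mathcal R(\rho_{j,A})\|_1$ is continuous, linear in $q$ and convex in $\mathcal R$. Both variables range over compact convex sets. By the minimax theorem, one channel achieves the bound (2.12) for every $j$ simultaneously. The same holds for the bound (2.11).

*f. Arbitrary families.* Fix $\eta>0$. Choose $\rho_1,\dots,\rho_K\in\mathcal S$ such that every $\rho\in\mathcal S$ satisfies $\|\rho_A-\rho_{j,A}\|_1\le\eta$ for some $j$. By Eq. (2.3), then $\|\rho-\rho_j\|_1\le2\beta+\eta$.

Approximate the $\rho_j$ to within $\eta$ by invertible states on $\mathcal H_A\otimes\mathcal H'$, where $\mathcal H'\subset\mathcal H_B$ is finite dimensional. The approximants satisfy Eq. (2.4) with $b=\beta+2\eta$. The channel of paragraph *e* therefore gives

$$\delta\le2\beta+4\eta+13.1\sqrt{(\beta+2\eta)\log N}.$$

We let $\eta\to0$ and use $\beta\le1\le\log N$. If $\mathcal S$ is finite, we can take all its elements as the $\rho_j$ and use Eq. (2.11), and the term $2\beta$ does not arise. We have proved the following.

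**Theorem 1.** *Under the stated assumption on the environment, every family of initial states satisfies*

$$\beta\le\kappa\le\delta\le16\sqrt{\beta\log N}. \tag{2.13}$$

*If the family has $K$ elements, then also $\delta\le4\sqrt{\beta\log(16K)}$.*

Let $R_\nu$ be the Kraus operators of a nearly optimal $\mathcal R$, and let $\{|\mu\rangle\}$ be a basis of $\mathcal H_B$. The operators to be used in Eq. (1.2) are then $M_{\mu\nu}=\langle\mu|UR_\nu$. The same $R_\nu$ serve for all unitaries and all allowed initial states. The bound on the remainder involves neither the dimension of the environment nor the spectra of the states.

## III. The role of the dimension

Can the upper bound (2.13) be made linear in $\beta$, or independent of $N$? We answer with two examples. The first produces the square root. The second reduces the backflow of the first by a factor of order $\log N$ while preserving its Kraus remainder.

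*Example 1.* Let $Q$ be a qutrit with basis $|0\rangle,|1\rangle,|2\rangle$, and let $B_0$ be a qubit. For $v\in\mathbb R^2$ put

$$S(v)=\begin{pmatrix}v_1&v_2&0\\v_2&-v_1&0\\0&0&0\end{pmatrix},\qquad T(v)=\begin{pmatrix}0&0&v_1\\0&0&-v_2\\v_1&-v_2&0\end{pmatrix}.$$

Both matrices have operator norm $|v|$. For $s\in\mathbb F_3$ let $v^{(s)}=(\cos\frac{2\pi s}3,\sin\frac{2\pi s}3)$. For $0<\lambda\le1$ we define three states of $Q+B_0$,

$$\omega_s=\frac16\Big[\mathbb 1+\frac14S(v^{(s)})\otimes\mathbb 1+\frac\lambda4T(v^{(s)})\otimes\sigma_z\Big]. \tag{3.1}$$

We first show that the backflow is of second order in $\lambda$. For $|v|=1$ the characteristic polynomial of $S(v)\pm\lambda T(v)$ is

$$z^3-(1+\lambda^2)z-\lambda^2\gamma,\qquad\gamma=v_1^3-3v_1v_2^2\in[-1,1].$$

Its signs at $\pm1$ and $\pm(1+\lambda^2)$ show that it has a root in $[1,1+\lambda^2]$ and a root in $[-1-\lambda^2,-1]$. The roots sum to zero, so the third lies in $[-\lambda^2,\lambda^2]$. For general $v$, the eigenvalues therefore differ from those of $S(v)$ by at most $\lambda^2|v|$.

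Let $X=\sum_sx_s\omega_s$ with real $x_s$, and put $|x|_1=\sum_s|x_s|$. The vector $v=\sum_sx_sv^{(s)}$ has length at most $|x|_1$. The norm $\|X_Q\|_1$ equals the value of $\|X\|_1$ at $\lambda=0$. Summing the shifts of the six eigenvalues gives

$$\|X\|_1-\|X_Q\|_1\le\lambda^2|x|_1/4 .$$

If $|\sum_sx_s|\ge|x|_1/2$, then $X$ is semidefinite and this difference vanishes. In either case,

$$\|X\|_1-\|X_Q\|_1\le\frac{\lambda^2}2\Big(\sum_s|x_s|-\Big|\sum_sx_s\Big|\Big). \tag{3.2}$$

Next we show that every channel makes an error of first order. Put $W(v)=S(v)\otimes\mathbb 1+T(v)\otimes\sigma_z$ and $W_s=W(v^{(s)})$. Then

$$\|W_s\|\le2,\qquad\sum_sW_s=0,\qquad{\rm Tr}\,W_s\omega_s=\frac{1+\lambda}6 . \tag{3.3}$$

Let $\mathcal R$ be a completely positive, trace nonincreasing map from $Q$ to $Q+B_0$. The operator $\Omega=\sum_{k,l=0}^1|k\rangle\langle l|\otimes\mathcal R(|k\rangle\langle l|)$ is positive and has trace at most 2. Since $\sum_sv^{(s)}v^{(s)T}=\frac32\mathbb 1$,

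$$\frac13\sum_s{\rm Tr}\,W_s\mathcal R(\omega_{s,Q})=\frac1{24}{\rm Tr}\,O\Omega,\qquad O=\sigma_z\otimes W(1,0)+\sigma_x\otimes W(0,1).$$

Consider the two sectors in which $\sigma_z=\pm1$ on $B_0$. In each of them $|00\rangle+|11\rangle$ and $|01\rangle-|10\rangle$ are eigenvectors of $O$, with eigenvalues $2$ and $-2$. On the remaining vectors $O$ acts as

$$\begin{aligned}|02\rangle&\mapsto\pm(|00\rangle-|11\rangle),&\qquad|00\rangle-|11\rangle&\mapsto\pm2|02\rangle,\\|12\rangle&\mapsto\mp(|01\rangle+|10\rangle),&|01\rangle+|10\rangle&\mapsto\mp2|12\rangle.\end{aligned}$$

The other eigenvalues are thus $\pm\sqrt2$. Hence $O\le2$, and

$$\frac13\sum_s{\rm Tr}\,W_s\mathcal R(\omega_{s,Q})\le\frac16 . \tag{3.4}$$

By Eqs. (3.3) and (3.4), the average of $\|\omega_s-\mathcal R(\omega_{s,Q})\|_1$ is at least $\lambda/12$.

To turn this into dynamics, take $A=Q+A_0$ and $B=B_0+B_1$, where $A_0$ and $B_1$ are qubits in the state $|0\rangle$. Let $U$ swap $A_0$ with $B_0$. The final state of $A$ is then $\omega_s$. With Eqs. (2.3) and (3.2) we obtain

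$$\beta\le\lambda^2/2,\qquad\kappa\ge\lambda/12 . \tag{3.5}$$

Here $N=6$. For larger $N$ we add unused levels, on which $U$ is the identity and $W_s$ is zero.

*Example 2.* We now make the label $s$ a hash of a longer message. The system is also told a variable number of other digits of the hash. The right side of Eq. (3.2) will then telescope.

Fix an integer $L\ge1$, and put $n=3^{10L}$, $d=25L$ and $\Theta=\mathbb F_3^d$. For a $k\times d$ matrix $G$ over $\mathbb F_3$ and $c\in\mathbb R^\Theta$ let

$$\nu(G,c)=\sum_{z\in\mathbb F_3^k}\Big|\sum_{\theta:\,G\theta=z}c_\theta\Big| .$$

For $k=0$ this means $|\sum_\theta c_\theta|$. We write $G^-$ for $G$ without its last row.

We need $k\times d$ matrices $G_\alpha$, indexed by $\alpha=(k,i)$ with $1\le k\le L$ and $1\le i\le n$, which have two properties.

(i) For $\alpha\ne\alpha'$, the rows of $G_\alpha$ and $G_{\alpha'}$ together are linearly independent.

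(ii) Whenever $|c|_1\le1$,

$$\frac1{Ln}\sum_\alpha\big[\nu(G_\alpha,c)-\nu(G_\alpha^-,c)\big]\le\frac3L . \tag{3.6}$$

To see that they exist, choose all entries independently and uniformly. A given pair violates (i) with probability at most $3^{2L-d}$. There are at most $(Ln)^2\le3^{22L}$ pairs, so (i) fails with probability at most $1/3$.

Let $h_k(c)\in[0,1]$ be the mean of $\nu(G,c)$ for a random matrix with $k$ rows. The mean of the left side of Eq. (3.6) is

$$\frac1L\sum_{k=1}^L\big[h_k(c)-h_{k-1}(c)\big]\le\frac1L .$$

We must control the deviation from this mean uniformly in $c$. Fix $k$ and $z$. Let $u_i\in\{0,1\}^\Theta$ be the indicator of $\{\theta:G_{(k,i)}\theta=z\}$, and let $\epsilon_i$ be independent random signs. Then

$$\begin{aligned}\mathbb E\sup_{|c|_1\le1}\Big|\frac1n\sum_i|c\cdot u_i|-\mathbb E|c\cdot u_1|\Big|&\le\frac2n\,\mathbb E\sup_{|c|_1\le1}\Big|\sum_i\epsilon_i|c\cdot u_i|\Big|\\&\le\frac4n\,\mathbb E\max_\theta\Big|\sum_i\epsilon_iu_i(\theta)\Big|\\&\le4\sqrt{\frac{2\ln(2\cdot3^d)}n}\le8\sqrt{\frac dn}.\end{aligned}$$

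The first three steps are the standard symmetrization, contraction and sub-Gaussian maximal inequalities [19]. The same estimate holds for the matrices $G^-_{(k,i)}$.

We sum both estimates over at most $3^L$ values of $z$ and average over $k$. The expected uniform deviation is at most

$$16\cdot3^L\sqrt{d/n}=80\sqrt L/81^L\le1/L .$$

By Markov's inequality, (ii) fails with probability at most $1/2$. Matrices with both properties therefore exist, and we fix them.

Write $G_\alpha\theta=(y_\alpha(\theta),s_\alpha(\theta))$, where $s_\alpha(\theta)$ is the last digit. Let $C$ be a register with basis $|\alpha,y\rangle$. We define states of $C+Q+B_0$ by

$$\rho_\theta=\frac1{Ln}\sum_\alpha|\alpha,y_\alpha(\theta)\rangle\langle\alpha,y_\alpha(\theta)|\otimes\omega_{s_\alpha(\theta)} . \tag{3.7}$$

The operator $X=\sum_\theta c_\theta\rho_\theta$ is block diagonal in $C$. Applying Eq. (3.2) in each block and then Eq. (3.6), we find

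$$\|X\|_1-\|X_{CQ}\|_1\le\frac{3\lambda^2}{2L}\qquad\text{for }|c|_1\le1. \tag{3.8}$$

The register does not help a channel to reconstruct the state. Let $\Pi_\alpha=\sum_y|\alpha,y\rangle\langle\alpha,y|$ and $\widehat W_\theta=\sum_\alpha\Pi_\alpha\otimes W_{s_\alpha(\theta)}$. Then $\|\widehat W_\theta\|\le2$ and ${\rm Tr}\,\widehat W_\theta\rho_\theta=(1+\lambda)/6$.

Let $\mathcal R$ be completely positive and trace nonincreasing from $C+Q$ to $C+Q+B_0$. The maps

$$\mathcal R^{\alpha'}_{\alpha,y}(Y)={\rm Tr}_C\big[\Pi_{\alpha'}\mathcal R(|\alpha,y\rangle\langle\alpha,y|\otimes Y)\big]$$

have the same two properties, and

$${\rm Tr}\,\widehat W_\theta\mathcal R(\rho_{\theta,CQ})=\frac1{Ln}\sum_{\alpha,\alpha'}{\rm Tr}\Big[W_{s_{\alpha'}(\theta)}\,\mathcal R^{\alpha'}_{\alpha,y_\alpha(\theta)}\big(\omega_{s_\alpha(\theta),Q}\big)\Big].$$

We average this over a uniform $\theta$ and use (i). If $\alpha'\ne\alpha$, then $s_{\alpha'}$ is uniform and independent of $(y_\alpha,s_\alpha)$. The term vanishes because $\sum_sW_s=0$. If $\alpha'=\alpha$, then $s_\alpha$ is uniform and independent of $y_\alpha$. The term is at most $1/6$ by Eq. (3.4). Consequently

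$$\max_\theta\|\rho_\theta-\mathcal R(\rho_{\theta,CQ})\|_1\ge\lambda/12 . \tag{3.9}$$

A small modification makes the preparation linear. We adjoin orthogonal levels $|\theta\rangle$ to the space of $C+Q$ and replace $\rho_\theta$ by

$$(1-\eta)\rho_\theta+\eta\,|\theta\rangle\langle\theta|\otimes\mathbb 1/2,\qquad\eta=\lambda/240 .$$

The marginals are now linearly independent. The new block contributes nothing to the difference in Eq. (3.8). Each state and each marginal moves by $2\eta$ in trace norm, so the bound (3.9) decreases by at most $4\eta$.

Finally we add $A_0$ and $B_1$ and use the swap, as in Example 1. The system needs at most $2(3^{12L}+3^{25L})\le2^{42L}$ levels, and

$$\beta\le\frac{3\lambda^2}{2L},\qquad\kappa\ge\frac\lambda{15}. \tag{3.10}$$

For $N\ge2^{42}$ we use Example 2 with $L=\lfloor(\log N)/42\rfloor\ge(\log N)/84$. For $6\le N<2^{42}$ we use Example 1. In both cases $\beta\le126\lambda^2/\log N$ and $\kappa\ge\lambda/15$. The choice $\lambda=\min\{1,\sqrt{\varepsilon\log N/126}\}$, together with Theorem 1 and the trivial bound $\kappa\le2$, proves our second result.

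**Theorem 2.** *For every $N\ge6$ and every $0<\varepsilon\le1$,*

$$\frac1{170}\min\big\{1,\sqrt{\varepsilon\log N}\big\}\;\le\;\sup_{\mathcal S:\ \beta\le\varepsilon}\kappa\;\le\;16\min\big\{1,\sqrt{\varepsilon\log N}\big\}. \tag{3.11}$$

*The supremum is over all environments and families allowed in Sec. II. The same bounds hold for $\delta$. The lower bound is achieved with a two-qubit environment and separable initial states, which have a common environmental marginal and linearly independent system marginals.*

In particular, a system of many qubits can show vanishing backflow under every joint unitary, while one of its evolutions stays a fixed distance from every Kraus map.

## IV. Master equation

In Ref. [2] initial correlations produce a source term in the master equation. Theorem 1 tells us at what price this term can be removed.

Let $M$ be finite, let $U(t)$ be generated by a time-independent Hamiltonian, and fix $\eta>0$. Take a channel $\mathcal R$ that attains $\delta$ and any state $\tau_B$. Define

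$$\Lambda(t)Y={\rm Tr}_B\Big\{U(t)\big[(1-p)\mathcal R(Y)+p\,Y\otimes\tau_B\big]U(t)^\dagger\Big\}. \tag{4.1}$$

The determinant of $\Lambda(0)$ is a polynomial in $p$ which equals one at $p=1$. We can therefore choose $0<p<\min\{1,\eta/2\}$ for which it is nonzero. Then $\det\Lambda(t)$ is analytic in $t$ and vanishes only at isolated times.

Away from those times, the state $\bar\rho(t)=\Lambda(t)\rho_A(0)$ obeys the homogeneous equation

$$\frac{d}{dt}\bar\rho(t)=\dot\Lambda(t)\Lambda(t)^{-1}\bar\rho(t). \tag{4.2}$$

For every initial state in $\mathcal S$ and at all times,

$$\|\rho_A(t)-\bar\rho(t)\|_1\le\delta+2p\le16\sqrt{\beta\log N}+\eta . \tag{4.3}$$

The initial value $\bar\rho(0)=\Lambda(0)\rho_A(0)$ is slightly shifted, as in the slippage of initial conditions [20]. For a fixed correlation operator an exact homogeneous equation is known [7], but its solution maps need not be positive. Here every $\Lambda(t)$ is a channel, and the correlations may depend on the initial state in any way.

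## V. Discussion

We have found the worst-case size of the remainder in Eq. (1.2), after optimization of the Kraus operators, as a function of the backflow and the dimension. We close with four comments on the scope of this result.

*a. Reversal of channels.* The proof of the upper bound uses only the right side of Eq. (2.3). By Stinespring dilation it applies to any channel $\mathcal N$ with output dimension $N$. If $\|X\|_1-\|\mathcal N(X)\|_1\le b$ on $\mathcal X$, then the optimal error of reversing $\mathcal N$ on the whole family by one channel is at most $16\sqrt{b\log N}$.

For two states this error is at most $9\sqrt b$, with no Hilbert projective distance. Unlike Ref. [12], we do not require one of the two states to be recovered exactly. The case $b=0$ can already be deduced from Ref. [12]. What is new here is the uniform estimate for arbitrary families and its optimality.

*b. Unequal weights.* The ordinary trace distance cannot replace the weighted distances in Eq. (2.1). Consider the states

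$$\rho_q={\rm diag}(q,1-q)\otimes\mathbb 1/2+\sigma_z\otimes\sigma_z/8,\qquad\tfrac14\le q\le\tfrac34,$$

with a spare qubit added to the environment. Their correlation term is fixed, as in Ref. [2], and cancels in every difference $\rho_q-\rho_{q'}$. No unitary increases the ordinary trace distance between their marginals. Yet $X=\frac23\rho_{1/4}-\frac13\rho_{1/2}$ gives $\kappa\ge\beta\ge1/12$.

*c. Linearity.* It was argued in Ref. [2] that a linear evolution, defined on all states of $A$ with a fixed $\rho_B$, has the Kraus form. The convex hulls of our examples have linear evolutions and a fixed $\rho_B$, but their marginals fill only part of the state space. Taking the convex hull changes neither $\beta$ nor $\kappa$. On restricted domains these two conditions therefore do not improve Eq. (3.11).

*d. Limitations.* Both $\beta$ and $\kappa$ refer to all joint unitaries, and we claim no bound in terms of the backflow under a single Hamiltonian. The assumption on the environment enters only through Eq. (2.3). Without it, the upper bound on $\delta$ holds with $\beta$ replaced by the right side of that equation. We have not optimized the constants, and we leave open whether the square root is necessary for $\kappa$ when $2\le N\le5$.
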